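\documentclass[leqno,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\newcommand{\BF}{\mathbb F}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BA}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\CX}{\mathcal X}
\newcommand{\CU}{\mathcal U}
\newcommand{\CO}{\mathcal O}
\newcommand{\CM}{\mathcal M}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fh}{\mathfrak h}
\newcommand{\Fn}{\mathfrak n}
\newcommand{\Fq}{\mathfrak q}
\newcommand{\UI}{\underline I}
\newcommand{\GZip}{G\text{-}\mathtt{Zip}}
\newcommand{\GFun}{G\text{-}\mathtt{ZipFun}}
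\newcommand{\GRep}{G\text{-}\mathtt{Rep}}
\newcommand{\UAut}{\underline{\mathrm{Aut}}}
\newcommand{\UIsom}{\underline{\mathrm{Isom}}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\let\phi\varphi
\let\epsilon\varepsilon
\let\ge\geqslant
\let\le\leqslant

\begin{document}

\title{$F$-zips with arbitrary structure group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an affine group scheme over a finite field $\BF_q$. A $G$-zip functor is an exact tensor functor from the representations of $G$ to the category of $F$-zips. For reductive $G$, Pink, Wedhorn and Ziegler proved that the $G$-zip functors of a given type $\chi$ form a quotient stack $[E\backslash G]$, that this stack is smooth of dimension~$0$, and that its points are indexed by a subset of the Weyl group. We determine how far each of these assertions holds for general~$G$.

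The first holds for all $G$. If $G$ is of finite type, the stack is a local complete intersection of dimension~$0$, and its singular locus is the zero set of a Hasse invariant. It has a stratification indexed by a subset of the Weyl group, and each stratum is covered by an explicit affine space. We give necessary and sufficient conditions on the weights of $\chi$ for the stack to be smooth, to be reduced, to have finitely many points, and to have an open point. We compute the automorphism group schemes of the standard objects together with their infinitesimal parts, which also refines the known result for reductive groups. Finally, we show that the classification for non-reductive groups contains the orbit problem of every unipotent group acting on an affine variety.
\end{abstract}

\section{Introduction}

\subsection{Background}

Moonen and Wedhorn \cite{MW} introduced $F$-zips in order to record the Hodge filtration, the conjugate filtration and the Cartier isomorphism on de Rham cohomology in characteristic~$p$. Pink, Wedhorn and Ziegler \cite{PWZ2} defined $F$-zips with a $G$-structure. For a smooth affine group $G$ with reductive identity component they identified the stack of such objects of type $\chi$ with a smooth quotient stack $[E\backslash G]$ of dimension~$0$. Using \cite{PWZ1}, they described its finite topological space and, for connected $G$, the dimensions and component groups of the automorphism groups; see \cite[Theorems 1.5--1.7]{PWZ2}.

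Parts of this theory have since been extended. In the theory of $G$-displays of Lau \cite{Lau} the group may be any smooth affine group. In that generality Drinfeld \cite[\S3.2]{Dri} notes that the stack is still a smooth quotient stack of dimension~$0$, and that it has an open point when the type is defined over the prime field. The necessary Tannakian foundations are due to Ziegler \cite{Zie}; see also Wedhorn \cite{Wed}. Lopuha\"a-Zwakenberg \cite{LZ} treated the reduced automorphism groups for non-connected reductive groups. Lang \cite{Lan} extended the inductive method of \cite{PWZ1} to abstract groups, and thereby expressed an equivalence relation that is in general coarser than isomorphy through a sequence of double coset problems. As far as we know, neither the classification for non-reductive groups nor the geometry of the stack for non-reduced groups has been determined.

\subsection{Main idea}

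We remove the hypotheses on $G$. This is natural from the Tannakian point of view. Non-reductive groups appear as soon as the additional structure includes a subobject, and the stabilizer of a tensor in characteristic $p$ need not be reduced.

Suppose that $G$ is of finite type. Put $G':=G_\red$, let $N$ be the unipotent radical of its identity component, and put $H:=G'/N$. The failure of $G$ to be reductive is measured by the two representations
\[
\Fq:=\Lie G/\Lie G'\qquad\text{and}\qquad \Fn:=\Lie N
\]
of $G'$ over $\BF_q$. We show that $\Fq$ governs the singularities of the stack and $\Fn$ governs its set of points. For the singularities we compare the stacks for $G'$ and $G$ by counting multiplicities. For the points we attach to each element of the Weyl group a periodic sequence of cocharacters $(\chi_i)_{i\in\BZ}$, and we decompose the groups involved according to the signs of $\langle\lambda,\chi_i\rangle$ for their weights~$\lambda$. A change of sign from $+$ to $-$ produces a one-parameter family of automorphisms, and a change from $-$ to $+$ produces a parameter in a normal form. The idea of following weights along Frobenius orbits goes back to Kraft's classification of group schemes killed by~$p$. For reductive groups and minuscule $\chi$, computations of this kind occur in Moonen \cite{Moo} and Vasiu \cite{Vas}.

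\subsection{$G$-zip functors and $G$-zips}

The stacks $\GFun^\chi$ and $\GZip^\chi$ and the zip group $E$ of \cite{PWZ2} can be defined for any affine group scheme; see Section~\ref{Zips}.

\begin{theorem}[cf.\ Theorem \ref{Equiv}, Proposition \ref{Types}, Corollary \ref{Lci}]\label{I1}
Let $G$ be an affine group scheme over $\BF_q$. Every $G$-zip functor over a connected $\bar\BF_q$-scheme has a type. For any cocharacter $\chi$ of $G$ over an extension field $k$ there are natural equivalences
\[
\GFun^\chi\ \cong\ \GZip^\chi\ \cong\ [E\backslash G_k].
\]
If $G$ is of finite type, this is an algebraic stack which is a local complete intersection of pure dimension $0$ over~$k$.
\end{theorem}

Every Tannakian category over $\BF_q$ is neutral by \cite[Theorem 8.1]{DTZ}, so the theorem covers all of them. For smooth $G$ it follows readily from the works cited above, and in general the equivalences rest on Ziegler's splitting theorem and the method of \cite{PWZ2}. The main content of this article is in the theorems below.

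\subsection{Singularities}

For the rest of the introduction, $G$ is of finite type and connected, and $\CX:=\GZip^\chi$ is taken over an algebraically closed field~$K$. Connectedness is not assumed in the later sections. Composition factors are taken in the category of representations of $G'$ over~$\BF_q$.

\begin{theorem}[cf.\ Theorem \ref{Sing}, Corollary \ref{Conn}]\label{I2}
The morphism $\nu\colon G'\text{-}\mathtt{Zip}^\chi\to\CX$ is a finite universal homeomorphism. The smooth locus of $\CX$, its normal locus, and the locus over which $\nu$ is an isomorphism all equal the non-vanishing locus of the Hasse invariant of~$\Fq$. Moreover:
\begin{itemize}
\item[(a)] $\CX$ is smooth if and only if, on each composition factor of $\Fq$, the weights of $\chi$ are all $\ge0$ or all $<0$.
\item[(b)] If the conjugacy class of $\chi$ is defined over $\BF_q$, then $\CX$ is reduced and $\nu$ is its normalization.
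\end{itemize}
\end{theorem}

A necessary and sufficient condition for reducedness is given in Theorem~\ref{Crit}.

\subsection{Classification}

Let $({}^IW,\preceq)$ be the ordered subset of the Weyl group of $H$ that classifies $H$-zips of type $\chi$ by \cite[Theorem 1.6]{PWZ2}. Each $w\in{}^IW$ is represented by an element $g\in G(K)$ that normalizes a fixed maximal torus. We call the associated $G$-zip $\UI_g$ \emph{standard}. Put $\chi_0:=\chi$ and $\chi_{i+1}:=g\chi_i^{(q)}g^{-1}$. Let $d(w)$ be the number of weights $\lambda$ of $\Fn$, counted with multiplicity, such that $\langle\lambda,\chi_0\rangle<0$ and the first non-zero $\langle\lambda,\chi_i\rangle$ with $i>0$ is positive.

\begin{theorem}[cf.\ Theorem \ref{Strata}]\label{I3}
There is a natural continuous open surjection $|\CX|\to{}^IW$. Every $G$-zip over $K$ in the fiber over $w$ is isomorphic to a member of an explicit family over $\BA^{d(w)}$, and defines a closed point of the fiber. The fiber is a single point if $d(w)=0$, and contains infinitely many isomorphism classes otherwise.
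\end{theorem}

\begin{theorem}[cf.\ Corollary \ref{Conn}]\label{I4}
The following are equivalent:
\begin{itemize}
\item[(a)] There are only finitely many isomorphism classes of $G$-zips of type $\chi$ over~$K$.
\item[(b)] The map $|\CX|\to{}^IW$ is a homeomorphism.
\item[(c)] On each composition factor of $\Fn$, the weights of $\chi$ are all $\ge0$ or all $\le0$.
\end{itemize}
\end{theorem}

When these conditions hold, in particular for reductive $G$, every $G$-zip over $K$ is isomorphic to a standard one. The next result then describes all automorphism group schemes. We state it here only for smooth~$G$.

\begin{theorem}[cf.\ Theorem \ref{Aut}]\label{I5}
Let $G$ be smooth. For $m\ge0$ let $e_m^\pm$ be the number of weights of $\Lie G$ whose signs on $\chi_{-m},\dots,\chi_1$ are $(\pm,0,\dots,0,-)$. Then $\UAut(\UI_g)$ is the semidirect product of an explicit finite group with a connected unipotent group scheme whose underlying scheme is isomorphic to
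\[
\prod_{m\ge0}\ \BA^{e_m^+}\times(\alpha_{q^m})^{e_m^-}.
\]
\end{theorem}

\subsection{Applications}

In Section~\ref{Ex} we apply the criteria to stabilizers of flags and to some non-reduced groups. We also address the case $d(w)>0$, in which Theorem~\ref{I3} gives a normal form but no list of isomorphism classes. The proof of that theorem reduces the classification to the orbit problem for a group with unipotent identity component acting on an affine space. The following converse shows that a general list cannot be expected.

\begin{theorem}[cf.\ Theorem \ref{Univ}]
Let a smooth unipotent group $U$ over $K$ act on an affine variety~$Y$. Then there is a smooth connected solvable group $G$ over $\BF_q$ and a $G$-zip over $Y$ whose fibers at two points of $Y(K)$ are isomorphic if and only if these points lie in the same $U(K)$-orbit.
\end{theorem}

\subsection{Contents of the paper}

Section~\ref{Gen} collects facts on cocharacters of possibly non-reduced groups. Section~\ref{Zips} proves Theorem~\ref{I1}, and Section~\ref{SingSec} determines the singular locus. The automorphism groups of standard $G$-zips are computed in Section~\ref{AutSec} and used in Section~\ref{StratSec} to describe the strata. Section~\ref{CritSec} turns these results into conditions on weights, and Section~\ref{Ex} contains the applications.

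\section{General properties of cocharacters}\label{Gen}

\subsection{General notation}

Throughout, $K$ is an algebraically closed field containing $\BF_q$. An \emph{algebraic group} is an affine group scheme of finite type over a field; it need be neither reduced nor connected. Over a perfect field its reduced subscheme is a smooth subgroup. Torsors are right torsors for the fpqc topology, and weights are counted with multiplicity. We write $(\ )^{(q)}$ for pullback under the $q$-th power Frobenius and $\phi\colon M\to M^{(q)}$ for the relative Frobenius. If $M$ is obtained by base change from $\BF_q$, we identify $M^{(q)}$ with~$M$.

We use two standard facts without further reference. A smooth connected unipotent group over $K$ is isomorphic to an affine space as a scheme. The orbits of such a group on an affine variety are closed \cite[4.10]{Bor}; hence so are those of any smooth algebraic group with unipotent identity component.

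\subsection{Subgroups defined by signs}

Let $\mu$ be an action of $\Gm$ by automorphisms on an affine group scheme $M$ over a field, for instance conjugation by a cocharacter. The points $x\in M(R)$ for which $t\mapsto\mu(t)\cdot x$ extends to a morphism $\BA^1_R\to M$ form a closed subgroup scheme $M(\mu\ge0)$. Evaluation at $t=0$ is a homomorphism $\pr_\mu$ that retracts it onto the group of fixed points $M(\mu=0)$. We denote the kernel by $M(\mu>0)$, so that
\[
M(\mu\ge0)=M(\mu>0)\rtimes M(\mu=0).
\]
The inverse action defines $M(\mu\le0)$ and $M(\mu<0)$ and a second retraction, which we also call $\pr_\mu$. We have $M(\mu<0)\cap M(\mu\ge0)=1$. These five subgroups are functorial for equivariant homomorphisms, are compatible with intersection with stable subgroups, and do not change when $\mu$ is replaced by a positive multiple. For commuting actions we denote intersections by $M(\mu>0,\mu'=0)$ and so on. For a representation the same symbols denote the corresponding sums of weight spaces.

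\begin{lemma}\label{Dyn}
Let $M$ be an algebraic group over $K$ with an action $\mu$ of~$\Gm$.
\begin{itemize}
\item[(a)] The formation of the five subgroups commutes with $\Lie$, and they are smooth if $M$ is smooth. The groups $M(\mu>0)$ and $M(\mu<0)$ are connected and unipotent.
\item[(b)] The product morphism $M(\mu<0)\times M(\mu=0)\times M(\mu>0)\to M$ is an open immersion. It is an isomorphism if $M$ is connected and unipotent.
\item[(c)] A surjective equivariant homomorphism of smooth connected groups is surjective on each of the five subgroups.
\end{itemize}
\end{lemma}

\begin{proof}
These results are in \cite[\S2.1]{CGP}, see 2.1.8 and 2.1.9 there. We recall the argument for (b), because we need it for non-reduced~$M$. For the first assertion we may pass to $M\rtimes\Gm$ and so assume that $\mu$ is a cocharacter of $M\subset\GL_n$. The assertion is classical for $\GL_n$. It thus suffices to show that if $u\in\GL_n(\mu<0)(R)$ and $p\in\GL_n(\mu\ge0)(R)$ satisfy $up\in M(R)$, then $u\in M(R)$. By Chevalley's theorem, $M$ is the scheme-theoretic stabilizer of a line $Kv$ in a representation of $\GL_n$. The vector $v$ has some weight $m$ under~$\mu$, and $pv=cu^{-1}v$ with $c\in R^\times$. Now $pv$ involves only weights $\ge m$, and $u^{-1}v-v$ involves only weights $<m$. Hence $u^{-1}v=v$, and $u\in M(R)$. If $M$ is connected and unipotent, the image of the open immersion is an orbit of the unipotent group $M(\mu<0)\times M(\mu\ge0)$. It is therefore closed, and so equal to~$M$.
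\end{proof}

\subsection{Rigidity}

The next lemma is closely related to results in \cite{Zie}, \cite{Bri} and \cite[\S1.4]{HL}. We give a proof that does not require smoothness.

\begin{lemma}\label{Rigid}
Let $M$ be an algebraic group over $K$ and $S$ a $K$-scheme. Every cocharacter $\mu$ of $M_S$ is fppf-locally on $S$ conjugate to a cocharacter defined over~$K$.
\end{lemma}

\begin{proof}
Embed $M$ in $\GL_n$. The weight spaces of $\mu$ are locally free, so Zariski locally we have $\mu=a^{-1}\eta a$ with $a\in\GL_n(S)$ and a cocharacter $\eta$ of $\GL_n$ over~$K$. Let $Z$ be the centralizer of~$\eta$. The schemes $Y:=\GL_n/M$ and $Y':=\GL_n/M_\red$ are smooth. Their fixed point schemes $Y^\eta$ and $Y'^\eta$ are therefore smooth, with tangent spaces the parts of weight~$0$ \cite[A.8.10]{CGP}.

For $y\in Y'^\eta(K)$ the orbit map $\GL_n\to Y'$ is smooth, and it is $\Gm$-equivariant if $\Gm$ acts on the source by conjugation. Taking parts of weight $0$ shows that the orbit map $Z\to Y'^\eta$ is smooth. Thus all $Z$-orbits in $Y'^\eta$ are open. The equivariant homeomorphism $Y'\to Y$ identifies the fixed $K$-points on both sides, so all $Z$-orbits in $Y^\eta$ are open as well. Since $Y^\eta$ is reduced, the orbit maps $Z\to Y^\eta$ are flat by generic flatness and homogeneity. Together they form an fppf covering.

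Now $aM\in Y^\eta(S)$. Hence fppf-locally $a=zbx$ with $z\in Z(S)$, $x\in M(S)$, and $b\in\GL_n(K)$ such that $bM\in Y^\eta(K)$. Then $b^{-1}\eta b$ is a cocharacter of $M$ over $K$, and $\mu=x^{-1}(b^{-1}\eta b)x$.
\end{proof}

\section{$G$-zips and $G$-zip functors}\label{Zips}

\subsection{The basic data}

In this section $G$ is any affine group scheme over $\BF_q$, and $\chi$ is a cocharacter of $G_k$ for an extension field~$k$. Put
\begin{gather*}
L:=G_k(\chi=0),\qquad U_+:=G_k(\chi>0),\qquad U_-:=G_k(\chi<0),\qquad P_\pm:=U_\pm\rtimes L,\\
E:=\bigl\{(\ell u_+,\phi(\ell)u_-)\bigm|\ell\in L,\ u_+\in U_+,\ u_-\in U_-^{(q)}\bigr\}\ \subset\ P_+\times P_-^{(q)}.
\end{gather*}
The \emph{zip group} $E$ acts on $G_k$ by $(p_+,p_-)\cdot y=p_+yp_-^{-1}$. As a scheme it is isomorphic to $L\times U_+\times U_-^{(q)}$.

An \emph{$F$-zip} over a scheme $S$ is a vector bundle $\CM$ with a descending filtration $C^\bullet$ and an ascending filtration $D_\bullet$ by subbundles, and with isomorphisms $(\gr_C^i\CM)^{(q)}\cong\gr^D_i\CM$. We use the exact tensor structure on $F$-zips from \cite[\S6]{PWZ2}, in which exactness means exactness for both filtrations. Let $\gamma_\chi$ be the graded fiber functor on $\GRep$ that sends $V$ to $V_k$ graded by~$\chi$. The following definitions are those of \cite{PWZ2}.

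\begin{definition}
Let $S$ be a $k$-scheme.
\begin{itemize}
\item[(a)] A \emph{$G$-zip functor} over $S$ is an exact $\BF_q$-linear tensor functor from $\GRep$ to $F$-zips over~$S$. It has \emph{type} $\chi$ if its composite with $\gr_C^\bullet$ is fpqc-locally isomorphic to~$\gamma_\chi$.
\item[(b)] A \emph{$G$-zip of type $\chi$} over $S$ is a $G$-torsor $I$ together with a $P_+$-torsor $I_+\subset I$, a $P_-^{(q)}$-torsor $I_-\subset I$, and an isomorphism $\iota\colon I_+^{(q)}/U_+^{(q)}\to I_-/U_-^{(q)}$ of $L^{(q)}$-torsors.
\end{itemize}
The resulting stacks over $k$ are denoted $\GFun^\chi$ and $\GZip^\chi$.
\end{definition}

\begin{construction}
For $y\in G(S)$ let $\UI_y$ be the $G$-zip with $I=G_S$, $I_+=P_{+,S}$ and $I_-=yP^{(q)}_{-,S}$, for which $\iota$ sends the class of $1$ to the class of~$y$.
\end{construction}

\subsection{Realization as a quotient stack}

We use the following result of Ziegler \cite[Main Theorem]{Zie}: every filtered fiber functor on a Tannakian category over a field is fpqc-locally the filtered fiber functor associated with a graded one.

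\begin{theorem}\label{Equiv}
There are natural equivalences $\GFun^\chi\cong\GZip^\chi\cong[E\backslash G_k]$, under which $\UI_y$ corresponds to the image of $y\in G(S)$.
\end{theorem}

\begin{proof}
A $G$-zip functor of type $\chi$ amounts to a descending filtered fiber functor $\psi_+$, an ascending one $\psi_-$, an identification of their underlying fiber functors, and an isomorphism $(\gr\psi_+)^{(q)}\cong\gr\psi_-$, subject to the condition that $\gr\psi_+$ is locally isomorphic to~$\gamma_\chi$. Then $\gr\psi_-$ is locally isomorphic to $\gamma_{\chi^{(q)}}$. By Ziegler's theorem, $\psi_+$ and $\psi_-$ are locally isomorphic to the filtered functors $\psi_+^0$ and $\psi_-^0$ associated with $\gamma_\chi$ and~$\gamma_{\chi^{(q)}}$.

By Tannaka duality \cite{Del}, the automorphism group of the fiber functor $V\mapsto V_k$ is~$G_k$. Conjugating $x\in G(R)$ by $\chi(t)$ multiplies the block $V_R^i\to V_R^j$ of its matrix by $t^{j-i}$. Since matrix coefficients span $\CO(G)$, it follows that $x\in P_+(R)$ if and only if $x$ preserves all the filtrations $\bigoplus_{j\ge i}V_R^j$. In that case it acts on the graded pieces through $\pr_\chi(x)$. Thus the automorphism groups of $\psi_+^0$ and $\gamma_\chi$ are $P_+$ and $L$, and likewise those of $\psi_-^0$ and $\gamma_{\chi^{(q)}}$ are $P_-^{(q)}$ and~$L^{(q)}$. By descent, the functors that are locally isomorphic to one of these correspond to torsors under its automorphism group. Forgetting the filtration corresponds to extending the structure group to $G$, and $\gr$ corresponds to dividing by $U_+$ or~$U_-^{(q)}$. This gives the first equivalence.

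Given a $G$-zip, let $J$ be the sheaf of pairs $(i_+,i_-)\in I_+\times I_-$ such that $\iota$ sends the class of $i_+^{(q)}$ to the class of~$i_-$. It has sections locally, and it is an $E$-torsor because $(i_+p)^{(q)}=i_+^{(q)}\phi(p)$. The equation $i_-=i_+f(i_+,i_-)$ defines a morphism $f\colon J\to G_k$ with $f(je)=e^{-1}\cdot f(j)$, and hence an object of $[E\backslash G_k]$. Conversely, given $(J,f)$, let $I_+$ and $I_-$ be the pushouts of $J$ to $P_+$ and~$P_-^{(q)}$. Then $f$ identifies their extensions to $G$, and the definition of $E$ provides~$\iota$. The two constructions are mutually inverse.
\end{proof}

\begin{corollary}\label{Lci}
If $G$ is of finite type, then $\GZip^\chi$ is an algebraic stack which is a local complete intersection of pure dimension $0$ over~$k$. It is smooth if $G$ is smooth.
\end{corollary}

\begin{proof}
The quotient is algebraic by \cite[10.13.1]{LMB}. It has pure dimension $0$ because $\dim E=\dim G$ by Lemma~\ref{Dyn}(b). Every algebraic group is a local complete intersection \cite[III, \S3, no.~6]{DG}. The morphism $G_k\to[E\backslash G_k]$ is faithfully flat, and the complete intersection property descends along flat local homomorphisms \cite{Avr}. If $G$ is smooth, then so is $E$, and hence so is the quotient.
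\end{proof}

\subsection{Types}

\begin{proposition}\label{Types}
Every $G$-zip functor over a connected $\bar\BF_q$-scheme $S$ has type $\chi$ for some cocharacter $\chi$ over $\bar\BF_q$. If $G$ is of finite type, the stack of all $G$-zip functors over $\bar\BF_q$ is the disjoint union of the $\GFun^\chi$, taken over the conjugacy classes of~$\chi$.
\end{proposition}

\begin{proof}
Let $\gamma$ be the associated graded fiber functor. Suppose first that $G$ is of finite type, and let $S$ be arbitrary. The underlying fiber functor is fppf-locally trivial, and $\gamma$ is then given by a cocharacter of~$G_S$. By Lemma~\ref{Rigid}, $\gamma$ is fppf-locally isomorphic to functors of the form~$\gamma_\chi$. Two cocharacters that become conjugate over a non-empty scheme are conjugate over $\bar\BF_q$, by the Nullstellensatz. The conjugacy class of $\chi$ is therefore a well-defined locally constant function on $S$, which proves both assertions.

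In general write $G=\varprojlim G_i$ as the limit of its quotients of finite type. For connected $S$ we obtain compatible conjugacy classes~$c_i$. Let $c_i'\subset c_i$ be the set of those cocharacters that factor through a torus of $G_i$ defined over~$\BF_q$. It is non-empty, because $G_{i,\red}$ has a maximal torus over~$\BF_q$. It is also finite. Indeed, every torus over $\BF_q$ lies in one of the finitely many maximal tori over $\BF_q$, and a torus has only finitely many cocharacters with given weights on a faithful representation. The transition maps preserve the sets $c_i'$. Hence $\varprojlim c_i'$ contains an element $(\chi_i)$, which defines a cocharacter $\chi$ of $G$ over~$\bar\BF_q$. The sheaf $\UIsom^\otimes(\gamma_\chi,\gamma)$ is a cofiltered limit of torsors under the centralizers of the~$\chi_i$. These torsors are affine and faithfully flat over $S$, so their limit is too. It is an fpqc covering over which $\gamma\cong\gamma_\chi$.
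\end{proof}

\section{The singular locus}\label{SingSec}

From now on $G$ is of finite type over $\BF_q$, possibly non-connected, and $k=K$. We define $G'$, $N$, $H$, $\Fq$, $\Fn$ as in the introduction, put $\Fg:=\Lie G$ and $\Fh:=\Lie H$, and usually omit the base change to $K$ from the notation. Let $E'$ be the zip group of~$G'$. It is smooth and has the same $K$-points as $E$, so $E'=E_\red$. We consider the morphism
\[
\nu\colon\ \CX':=[E'\backslash G']\longrightarrow\CX:=[E\backslash G].
\]
For a connected component $\omega$ of $G_K$ we denote its image in $\CX$ by $\CX^\omega$. This is an irreducible open and closed substack.

\subsection{Comparison with the reduced subgroup}

The base change of $\nu$ along the faithfully flat morphism $G\to\CX$ is
\[
\tilde\nu\colon\ \tilde G:=E\times^{E'}G'\longrightarrow G,\qquad [e,y]\mapsto e\cdot y.
\]

\begin{lemma}\label{Length}
The morphism $\tilde\nu$ is finite and induces an isomorphism of the reduced subschemes. The local rings of $\tilde G$ and of $G$ at all generic points have the same length.
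\end{lemma}

\begin{proof}
For an algebraic group $M$ over $K$, the quotient $M/M_\red$ is the spectrum of a finite local $K$-algebra; let $n(M)$ be its length. The morphism $M\to M/M_\red$ is flat with reduced closed fiber, so $n(M)$ is also the length of $M$ at each generic point. This number is multiplicative in direct products and unchanged by Frobenius twist. Lemma~\ref{Dyn}(b) therefore gives
\[
n(G)=n(U_-)\,n(L)\,n(U_+)=n(E).
\]
The map $[e,y]\mapsto(eE',e\cdot y)$ is a closed immersion of $\tilde G$ into $(E/E')\times G$, so $\tilde\nu$ is finite. The morphism $\tilde G\to E/E'$ becomes the projection $E\times G'\to E$ after pullback to~$E$. It is thus flat with closed fiber~$G'$. Hence $\tilde G_\red=G'$, and $\tilde G$ has length $n(E)$ at each generic point.
\end{proof}

\subsection{The Hasse invariant}

\begin{definition}\label{Hasse}
The \emph{Hasse invariant} of a representation $V$ of $G'$ over $\BF_q$ is the function $h_V$ on $G'_K$ that sends $y$ to the determinant, with respect to fixed bases, of
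\[
V_K(\chi^{(q)}<0)\xrightarrow{\ y\ }V_K\longrightarrow V_K/V_K(\chi\ge0).
\]
\end{definition}

Source and target have the same dimension because $V$ is defined over~$\BF_q$. The zero set of $h_V$ is stable under left multiplication by $P_+(K)$ and right multiplication by $P_-^{(q)}(K)$.

\begin{theorem}\label{Sing}
The morphism $\nu$ is a representable finite universal homeomorphism. For $y\in G(K)$ with image $x$ in $\CX$ the following are equivalent:
\begin{itemize}
\item[(a)] $\CX$ is smooth at $x$.
\item[(b)] $\CX$ is normal at $x$.
\item[(c)] $\nu$ is an isomorphism over a neighborhood of $x$.
\item[(d)] $h_\Fq(y)\ne0$.
\end{itemize}
The stack $\CX^\omega$ is reduced if and only if $h_\Fq$ does not vanish identically on~$\omega$. In that case $\nu$ restricts to the normalization of~$\CX^\omega$.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{Length}. By flat descent, (c) holds if and only if $\tilde\nu$ is an isomorphism over a neighborhood of~$y$.

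We compute the differential of $\tilde\nu$ at $[1,y]$. Since $E'$ is smooth, the tangent space there is $(\Lie E\oplus T_yG')/\Lie E'$. The differential is the identity on the subspace $T_yG'$, so it is injective if and only if the induced map $\Lie E/\Lie E'\to T_yG/T_yG'$ is injective. As $d\phi=0$, we have $\Lie E=\Fg(\chi\ge0)\oplus\Fg(\chi^{(q)}<0)$, and similarly for~$E'$. After right translation by $y^{-1}$ the induced map becomes
\[
\Fq(\chi\ge0)\oplus\Fq(\chi^{(q)}<0)\longrightarrow\Fq,\qquad(a,b)\mapsto a-\Ad(y)b.
\]
This map is injective if and only if (d) holds. Thus (c) implies~(d).

Conversely assume (d). Then the fiber of the finite morphism $\tilde\nu$ over $y$ is one reduced point, so $\CO_G\to\tilde\nu_*\CO_{\tilde G}$ is surjective near~$y$. By Lemma~\ref{Length} its kernel there vanishes at the generic point. As $G$ is Cohen--Macaulay, it has no embedded points, so the kernel is zero. This proves~(c).

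Next let $\CU$ be any reduced open substack of~$\CX$. Then $\nu_*\CO_{\CX'}$ is locally free over a dense open substack of~$\CU$. Pulling back to $G$ and comparing lengths at the generic points shows that its rank is~$1$. Hence
\begin{equation}\label{Birat}
\text{$\nu$ is an isomorphism over a dense open substack of $\CU$.}
\end{equation}
Since $\CX'$ is smooth and $\nu$ is a finite universal homeomorphism, $\nu^{-1}(\CU)$ is therefore the normalization of~$\CU$. Taking for $\CU$ the normal locus, we see that (b) implies~(c). The implications (c)$\Rightarrow$(a)$\Rightarrow$(b) are clear.

If $\CX^\omega$ is reduced, then \eqref{Birat} shows that (d) holds somewhere on~$\omega$. If (d) holds somewhere on $\omega$, then $\CX^\omega$ is generically smooth. It is Cohen--Macaulay by Corollary~\ref{Lci}, and so it is reduced.
\end{proof}

\section{Automorphisms of standard $G$-zips}\label{AutSec}

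\subsection{Sign sequences}\label{Signs}

Fix a maximal torus $T\subset G'$ defined over $\BF_q$, and identify it with its image in~$H$. The stack $\GFun^\chi$ depends only on the conjugacy class of $\chi$, so we may assume that $\chi$ lies in the cocharacter group $X_*(T)$. We write this group additively.

\begin{construction}
Call $g\in G(K)$, and also $\UI_g$, \emph{standard} if $g$ normalizes~$T$. For such $g$ define an automorphism $\tau=\tau_g$ of $X_*(T)$ by $\tau(\mu):=g\mu^{(q)}g^{-1}$. Its transpose permutes the weights of every representation of $G'$ over~$\BF_q$. Applying this to a faithful representation shows that $\tau$ has finite order~$r$. We put $\chi_i:=\tau^i(\chi)$ and $\pr_i:=\pr_{\chi_i}$ for $i\in\BZ$.
\end{construction}

For a character $\lambda$ of $T$, delete the zeros from the cyclic sequence $(\langle\lambda,\chi_i\rangle)_{i\in\BZ/r\BZ}$, and let $s(\lambda)$ be the number of changes of sign from $+$ to~$-$. It equals the number of changes from $-$ to~$+$. For a representation $V$ of $G'$ over $\BF_q$ put
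\[
d(V,g):=\frac1r\sum_\lambda s(\lambda),
\]
where $\lambda$ runs through the weights of~$V$. This number is additive in exact sequences. It vanishes if and only if no weight of $V$ takes both a positive and a negative value on the~$\chi_i$. Since $\tau$ permutes the weights and shifts their sign sequences, $d(V,g)$ equals each of the following two numbers:
\begin{gather}
\#\{\lambda\mid\langle\lambda,\chi_1\rangle<0,\text{ and the last non-zero $\langle\lambda,\chi_i\rangle$ with $i\le0$ is positive}\},\label{d1}\\
\#\{\lambda\mid\langle\lambda,\chi_0\rangle<0,\text{ and the first non-zero $\langle\lambda,\chi_i\rangle$ with $i\ge1$ is positive}\}.\label{d2}
\end{gather}

\subsection{The stabilizer}

Fix a standard~$g$. Let $M$ be an algebraic group over $\BF_q$ on which $G'$ acts by automorphisms, for example $G$ or~$H$. The endomorphism $\phi_g:=g\circ\phi$ of $M_K$ maps $M(\chi_i>0)$ to $M(\chi_{i+1}>0)$, and likewise for the other four subgroups. Define a homomorphism and a subgroup scheme by
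\begin{gather*}
\theta:=\phi_g\circ\pr_0\colon\ M(\chi_0\ge0)\longrightarrow M(\chi_1=0),\\
A(M):=\{x\in M(\chi_0\ge0,\chi_1\le0)\mid\pr_1(x)=\theta(x)\}.
\end{gather*}
A point $(p_+,p_-)$ of $E$ fixes $g$ if and only if $p_+=gp_-g^{-1}$. The first projection therefore gives an isomorphism
\begin{equation}\label{AutA}
\UAut(\UI_g)\cong A(G).
\end{equation}
Let $\Pi(M)$ be the fixed point scheme of $\phi_g$ on $M(\chi_1=\dots=\chi_r=0)$. It is finite \'etale, because $d\phi_g=0$. For $m\ge0$ put
\begin{gather*}
M_m:=M(\chi_1<0,\ \chi_i=0\text{ for }-m<i\le0),\\
M_m^+:=M_m(\chi_{-m}>0),\qquad M_m^-:=M_m(\chi_{-m}<0).
\end{gather*}
These groups are connected and unipotent by Lemma~\ref{Dyn}, and trivial for $m\ge r$. Let $M_m^-[\phi^m]$ be the kernel of the relative $q^m$-Frobenius on $M_m^-$. It is also the kernel of $\phi_g^m$, which differs from $\phi^m$ by an automorphism of~$M_K$.

\begin{proposition}\label{Stab}
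We have $A(M)=A(M)^\circ\rtimes\Pi(M)$. The identity component $A(M)^\circ$ is unipotent, and there is an isomorphism of schemes
\[
A(M)^\circ\ \cong\ \prod_{m\ge0}M_m^+\times M_m^-[\phi^m].
\]
In particular $\dim A(M)=d(\Lie M_\red,g)$.
\end{proposition}

\begin{proof}
All points below have values in an arbitrary $K$-algebra. Put $Z_0:=M$, and for $j\ge1$ put $Z_j:=Z_{j-1}(\chi_j=0)$ and $R_j:=Z_{j-1}(\chi_j<0)$. Then $R_j\rtimes Z_j$ is a closed subgroup of $Z_{j-1}$. By induction, multiplication is a $T$-equivariant isomorphism of schemes from $R_1\times\dots\times R_j\times Z_j$ onto a closed subgroup $Q_j\subset M$, which is an iterated semidirect product. By equivariance, a point of $Q_j$ lies in $M(\chi_0\ge0)$ if and only if all of its factors do. Moreover, $\theta$ maps $R_j(\chi_0\ge0)$ to $R_{j+1}$ and $Z_j(\chi_0\ge0)$ to~$Z_{j+1}$.

By definition $A(M)\subset Q_1$. If $x=x_1\cdots x_jz$ lies in $A(M)\cap Q_j$, then
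\begin{equation}\label{Shift}
x=x_1\pr_1(x)=x_1\theta(x)=x_1\theta(x_1)\cdots\theta(x_j)\theta(z)
\end{equation}
lies in $Q_{j+1}$. Hence $A(M)\subset Q_r$. We have $R_{r+1}=1$ and $Z_{r+1}=Z_r$, so comparing factors in \eqref{Shift} for $j=r$ gives $x_{i+1}=\theta(x_i)$ and $z=\phi_g(z)$.

Let $Y\subset R_1$ be the closed subscheme of those $u$ for which $u$, $\theta(u)$, $\theta^2(u),\dots$ successively lie in the domain $M(\chi_0\ge0)$ of~$\theta$. We have shown that every point of $A(M)$ has a unique expression
\[
u\,\theta(u)\cdots\theta^{r-1}(u)\,z\qquad\text{with $u\in Y$ and $z\in\Pi(M)$.}
\]
Conversely, every such product lies in $A(M)$, because $\theta^r(u)=1$. Thus $A(M)$ is the semidirect product of $\Pi(M)$ with a subgroup of the unipotent group $R_1\cdots R_r$, and this subgroup is isomorphic to $Y$ as a scheme.

It remains to determine~$Y$. We have $R_1=M_0$, and Lemma~\ref{Dyn}(b) gives $M_m\cong M_m^-\times M_{m+1}\times M_m^+$. For $u=u_0\in M_0$ write $u_m=v_m^-u_{m+1}v_m^+$ accordingly. The $v_m^\pm$ identify $M_0$ with $\prod_mM_m^+\times M_m^-$. Suppose that $\theta^m(u)$ is defined and equal to $\phi_g^m(u_m)$, as is the case for $m=0$. Then
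\[
\theta^m(u)=\phi_g^m(v_m^-)\cdot\phi_g^m(u_{m+1})\cdot\phi_g^m(v_m^+),
\]
and the three factors lie in $M(\chi_0<0)$, $M(\chi_0=0)$ and $M(\chi_0>0)$. So $\theta^m(u)$ lies in $M(\chi_0\ge0)$ if and only if $\phi_g^m(v_m^-)=1$, and in that case $\theta^{m+1}(u)=\phi_g^{m+1}(u_{m+1})$. By induction, $Y$ is defined by the equations $\phi_g^m(v_m^-)=1$ for all~$m$. This is the asserted product, and it is connected. The formula for the dimension follows from \eqref{d1} and Lemma~\ref{Dyn}(a) applied to~$M_\red$.
\end{proof}

\begin{theorem}\label{Aut}
For standard $g$, the group scheme $\UAut(\UI_g)$ is the semidirect product of the finite group $\Pi(G)$ with a connected unipotent group scheme, which is isomorphic as a scheme to $\prod_{m\ge0}G_m^+\times G_m^-[\phi^m]$. Its dimension is $d(\Fh,g)+d(\Fn,g)$. If $G$ is smooth, the product is isomorphic to $\prod_m\BA^{e_m^+}\times(\alpha_{q^m})^{e_m^-}$, with $e_m^\pm$ as in Theorem~\ref{I5}.
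\end{theorem}

\begin{proof}
Combine \eqref{AutA} with Proposition~\ref{Stab}. If $G$ is smooth, then $G_m^\pm$ is a smooth connected unipotent group of dimension $e_m^\pm$, and hence an affine space.
\end{proof}

\section{The stratification}\label{StratSec}

\subsection{The reductive quotient}

Let $\pi\colon G'\to H$ be the projection, let $E_H$ be the zip group of $H$, and let $W$ be the Weyl group of~$H^\circ$. Let $\Xi$ be the set of $E_H(K)$-orbits in $H(K)$, with the quotient topology and the closure order~$\preceq$. We write $c(\xi)$ for the codimension of $\xi\in\Xi$ in~$H$. From the reductive theory we take the following result.

\begin{theorem}[{\cite[Theorem 10.10]{PWZ1}, \cite[3.20, 3.21, 3.26]{PWZ2}}]\label{Red}
The set $\Xi$ is finite, and every orbit meets the normalizer of~$T$. If $H$ is connected, then $\Xi\cong({}^IW,\preceq)$ and $c(w)=\dim\Fh(\chi<0)-\ell(w)$.
\end{theorem}

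\begin{lemma}\label{Lift}
\begin{itemize}
\item[(a)] For $\mu\in X_*(T)$, the map $\pi$ is surjective on each of the five subgroups defined by~$\mu$. In particular $E'\to E_H$ is surjective.
\item[(b)] Let $\omega$ be a connected component of~$G_K$. Every $\xi\in\Xi$ that meets $\pi(\omega)$ contains $\pi(g)$ for a standard $g\in\omega(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T_1\subset T$ be a subtorus, and suppose that $\pi(x)$ normalizes~$T_1$. Then $xT_1x^{-1}$ and $T_1$ are maximal tori of $N\rtimes T_1$, so $\pi(x)$ has a lift that normalizes~$T_1$. As $\pi$ is injective on $T$, this lift centralizes $T_1$ if $\pi(x)$ does. This proves (a) for $G'(\mu=0)$. For $G'(\mu>0)$ and $G'(\mu<0)$, apply Lemma~\ref{Dyn}(c) to the identity components.

By conjugacy of maximal tori, every component of $E_H$ contains a point $(\ell,\phi(\ell))$ such that $\ell$ normalizes~$T$. Theorem~\ref{Red} therefore implies that $\xi\cap\pi(\omega)$ meets the normalizer of~$T$. Lifting as above, with $T_1=T$, proves~(b).
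\end{proof}

The map $\pi$ induces a continuous surjection $|\CX|\to\Xi$. It is open because $\pi$ is flat. We denote its fiber over $\xi$ by $\CX_\xi$. This is a locally closed subset of codimension $c(\xi)$, and openness gives
\begin{equation}
\overline{\CX_\xi}=\bigsqcup_{\xi'\preceq\xi}\CX_{\xi'}.
\end{equation}

\subsection{A normal form}

Fix a standard~$g$. Let $E_N:=E'\cap(N\times N)$ be the kernel of $E'\to E_H$. It is unipotent of dimension $\dim N$. We identify $Ng$ with $N$ by $xg\leftrightarrow x$. Then $E_N(K)$ acts on $N(K)$ by the transformations
\begin{equation}\label{Act}
x\mapsto p\,x\,\theta(p)^{-1}u\qquad\text{with $p\in N(\chi_0\ge0)(K)$ and $u\in N(\chi_1<0)(K)$.}
\end{equation}
Let $N=N^1\supset N^2\supset\cdots$ be the descending central series. Its terms are smooth connected normal subgroups of $G'$ defined over~$\BF_q$.

\begin{construction}
Put $\mu:=\sum_{i=1}^rb^{r-i}\chi_i$. Here the integer $b$ is so large that, for each weight $\lambda$ of $\Fn$, the sign of $\langle\lambda,\mu\rangle$ is that of the first non-zero $\langle\lambda,\chi_i\rangle$ with $i\ge1$, if there is one. Define
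\[
\Sigma_g:=N(\chi_0<0,\ \mu>0).
\]
This is a smooth connected unipotent group. By \eqref{d2} it is an affine space of dimension $d(\Fn,g)$.
\end{construction}

\begin{proposition}\label{Normal}
Every $E_N(K)$-orbit in $N(K)$ meets $\Sigma_g(K)$.
\end{proposition}

\begin{proof}
We work with $K$-points. First consider one of the commutative groups $V:=N^j/N^{j+1}$, written additively. We claim that the subgroup
\[
\Delta:=V(\chi_0<0,\mu>0)+V(\chi_1<0)+\{p-\theta(p)\mid p\in V(\chi_0\ge0)\}
\]
is all of~$V$. By Lemma~\ref{Dyn}(b) we have $V=\bigoplus_\epsilon V_\epsilon$, where $\epsilon=(\epsilon_i)$ runs through the $r$-periodic sequences in $\{+,0,-\}$, and $V_\epsilon$ is the smooth connected subgroup on which each $\chi_i$ has sign~$\epsilon_i$. The map $\phi_g$ is bijective on $K$-points. It therefore maps $V_\epsilon$ bijectively onto $V_{\epsilon'}$, where $\epsilon'_{i+1}=\epsilon_i$.

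If $\epsilon$ is identically zero, then $1-\theta=1-\phi_g$ is an \'etale endomorphism of $V_\epsilon$. It is thus surjective, and $V_\epsilon\subset\Delta$. Otherwise let $a\le0$ be maximal and $a'\ge1$ minimal such that $\epsilon_a$ and $\epsilon_{a'}$ are non-zero. If $\epsilon_0=0$, then $\theta=\phi_g$ on $V_\epsilon$, so that $V_\epsilon\subset\Delta$ if and only if $V_{\epsilon'}\subset\Delta$. To prove $V_\epsilon\subset\Delta$ we may therefore shift $\epsilon$, together with $a$ and $a'$, in either direction as long as $a\le0<a'$.
\begin{itemize}
\item If $\epsilon_a=+$, shift to $a=0$. Then $\theta$ vanishes on $V_\epsilon$, so $V_\epsilon\subset\Delta$.
\item If $\epsilon_{a'}=-$, shift to $a'=1$. Then $V_\epsilon\subset V(\chi_1<0)$.
\item If $(\epsilon_a,\epsilon_{a'})=(-,+)$, shift to $a=0$. Then $V_\epsilon\subset V(\chi_0<0,\mu>0)$.
\end{itemize}
This proves the claim.

We now show by induction on $j$ that every orbit meets $\Sigma_gN^j$. Let $x=sv$ with $s\in\Sigma_g$ and $v\in N^j$. By the claim and Lemma~\ref{Dyn}(c), there are $s'\in\Sigma_g\cap N^j$, $p\in N^j(\chi_0\ge0)$ and $u\in N^j(\chi_1<0)$ such that $v+p-\theta(p)+u=s'$ in~$V$. Since $V$ is central in $N/N^{j+1}$, the transformation \eqref{Act} sends $x$ into $ss'N^{j+1}$. As $N^j=1$ for large $j$, the proposition follows.
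\end{proof}

\subsection{The strata}

\begin{theorem}\label{Strata}
Let $g$ be standard, let $\xi\in\Xi$ be the orbit of $\pi(g)$, and put $d:=d(\Fn,g)$. Then $c(\xi)=d(\Fh,g)$, and the following hold.
\begin{itemize}
\item[(a)] Every $G$-zip over $K$ in $\CX_\xi$ is isomorphic to $\UI_{sg}$ for some point $s$ of $\Sigma_g\cong\BA^d$. It defines a closed point of~$\CX_\xi$.
\item[(b)] If $d=0$, then $\CX_\xi$ is a single point.
\item[(c)] If $d>0$, then $\CX_\xi$ contains infinitely many isomorphism classes of $G$-zips $\UI$ over~$K$. Each of them satisfies $c(\xi)<\dim\UAut(\UI)\le c(\xi)+d$, and $\UI_g$ attains the upper bound.
\end{itemize}
In particular $d$ depends only on~$\xi$.
\end{theorem}

\begin{proof}
Since $\dim E_H=\dim H$, the stabilizer of $\pi(g)$ in $E_H$ has dimension~$c(\xi)$. By Theorem~\ref{Aut} applied to $H$, this dimension is $d(\Fh,g)$, and the identity component of the stabilizer is unipotent. Let $B$ be the reduced inverse image of the stabilizer in~$E'$. Then $B^\circ$ is unipotent of dimension $\dim N+c(\xi)$. By Lemma~\ref{Lift}(a), intersection with $Ng$ is a bijection from the $E(K)$-orbits in $\pi^{-1}(\xi)$ to the $B(K)$-orbits in~$Ng$. The first part of (a) now follows from Proposition~\ref{Normal}, and it implies~(b).

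The $B$-orbits in the affine variety $Ng$ are closed. The action map $E'\times Ng\to\pi^{-1}(\xi)$ is a base change of the orbit map $E'\to\xi$, so it is faithfully flat. The inverse image under it of an $E'$-orbit is the product of $E'$ with a $B$-orbit. Hence the $E'$-orbits are closed in $\pi^{-1}(\xi)$, which completes~(a).

The $B$-orbit of $y\in Ng$ has codimension $\dim\UAut(\UI_y)-c(\xi)$ in~$Ng$. For $y=g$ this codimension is $d$, by Theorem~\ref{Aut}. If $d>0$, then $B$ does not act transitively, so all its orbits are proper closed subsets of the irreducible variety~$Ng$. They are therefore infinite in number and of positive codimension.

It remains to prove the upper bound. For this it suffices to show that the stabilizer of any $x\in N(K)$ in $E_N$ has dimension at most~$d$. The first projection identifies this stabilizer with
\[
B_x:=\{p\in N(\chi_0\ge0)\mid x^{-1}px\in N(\chi_1\le0),\ \pr_1(x^{-1}px)=\theta(p)\}.
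\]
Conjugation by $x$ is trivial on $N^j/N^{j+1}$, so $B_x\cap N^j$ maps to $A(N^j/N^{j+1})$ with kernel $B_x\cap N^{j+1}$. Proposition~\ref{Stab} now gives $\dim B_x\le\sum_jd(\Lie(N^j/N^{j+1}),g)=d$.
\end{proof}

\begin{remark}
The identity component of $\UAut(\UI)$ is unipotent for every $G$-zip $\UI$ over~$K$. Indeed, a faithful representation embeds it in the automorphism group scheme of a $\GL_n$-zip, to which Theorems \ref{Red} and \ref{Aut} apply.
\end{remark}

\section{Criteria in terms of weights}\label{CritSec}

\subsection{The general case}

Fix a connected component $\omega$ of~$G_K$. As $g$ runs through the standard elements of $\omega$, the automorphism $\tau_g$ runs through a coset $W\tau$, where $\tau$ normalizes~$W$. Put
\[
O_i:=W\tau^i(\chi),\qquad O_\omega:=\bigcup_{i\in\BZ}O_i\ \subset\ X_*(T).
\]
Fix a closed Weyl chamber containing $\chi$, and let $O_\omega^+$ be the set of elements of $O_\omega$ in this chamber.

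\begin{theorem}\label{Crit}
\begin{itemize}
\item[(a)] $\CX^\omega$ has finitely many points if and only if no weight of $\Fn$ takes both a positive and a negative value on~$O_\omega$.
\item[(b)] $\CX^\omega$ has an open point if and only if no weight of $\Fn$ takes both a positive and a negative value on~$O_\omega^+$.
\item[(c)] $\CX^\omega$ is smooth if and only if no weight of $\Fq$ takes both a non-negative and a negative value on~$O_\omega$.
\item[(d)] $\CX^\omega$ is reduced if and only if no weight of $\Fq$ takes both a non-negative and a negative value on~$O_\omega^+$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{Lift}(b) and Theorem~\ref{Strata}, finiteness means that $d(\Fn,g)=0$ for all standard $g$ in~$\omega$. The stated condition is sufficient for this, since all $\tau_g^i(\chi)$ lie in~$O_\omega$.

Suppose that the condition fails. As the sequence $(O_i)$ is periodic, there is a least $m\ge1$ such that, for some $a$, some weight $\lambda$ of $\Fn$ takes a positive value on $O_a$ and a negative value on~$O_{a+m}$. The set of weights is stable under $W$ and $\tau$, so we may assume that $a=0$ and $\langle\lambda,\chi\rangle>0$. By minimality, $\lambda$ vanishes on $O_i$ for $0<i<m$. Write $W=W'\times W''$, where $W''$ is the product of the irreducible factors of $W$ that fix~$\lambda$.

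We claim that $W'$ fixes $\eta:=\tau^i(\chi)$ for $0<i<m$. Suppose that an irreducible factor $W_1$ moves~$\eta$. The elements $w\eta-\eta$ with $w\in W_1$ span a non-zero $W_1$-stable subspace of the rational span of the coroots of~$W_1$. By irreducibility they span all of it. Since $\lambda$ vanishes on these elements, it is fixed by $W_1$, so $W_1\subset W''$. This proves the claim.

For $w\in W'$ it follows that $(w\tau)^m(\chi)=w\tau^m(\chi)$. As $W''$ fixes $\lambda$, every value of $\lambda$ on $O_m$ is attained on $W'\tau^m(\chi)$. Hence we can choose $w\in W'$ such that $\langle\lambda,(w\tau)^m(\chi)\rangle<0$. Any standard $g$ in $\omega$ with $\tau_g=w\tau$ then satisfies $d(\Fn,g)>0$.

(b) Choose a standard $g$ in $\omega$ such that $\tau_g$ preserves the chamber. The associated $\chi_i$ are precisely the elements of~$O_\omega^+$. No root changes sign on the chamber, so $d(\Fh,g)=0$. By Theorem~\ref{Strata} the stratum of $g$ is therefore open and dense in $\CX^\omega$, and it contains any open point of~$\CX^\omega$. Such a point corresponds to an open orbit, that is, to a $G$-zip whose automorphism group has dimension~$0$. By Theorem~\ref{Strata} it exists if and only if $d(\Fn,g)=0$, which is the stated condition.

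(c) Up to a non-zero scalar, $h_\Fq$ is the product of the Hasse invariants of the composition factors of~$\Fq$. Since $N$ acts trivially on these, $h_\Fq$ comes from a function on~$H$. By Lemma~\ref{Lift}(a), the zero set of this function is a union of double cosets under the parabolic subgroups $H^\circ(\chi\ge0)$ and $H^\circ(\chi^{(q)}\le0)$. By the Bruhat decomposition, every such double coset in $\pi(\omega)$ contains $\pi(g)$ for a standard $g$ in~$\omega$. For standard $g$, Definition~\ref{Hasse} shows that
\begin{equation}\label{hStd}
h_\Fq(g)\ne0\quad\Longleftrightarrow\quad\text{no weight $\lambda$ of $\Fq$ satisfies }\langle\lambda,\chi\rangle\ge0>\langle\lambda,\tau_g(\chi)\rangle.
\end{equation}
By Theorem~\ref{Sing}, $\CX^\omega$ is thus smooth if and only if every weight that is non-negative at $\chi$ is non-negative on all of~$O_1$. Since $W$ and $\tau$ permute the weights, this says that, for all $i$, a weight that is non-negative somewhere on $O_i$ is non-negative on all of~$O_{i+1}$. By periodicity this is the stated condition.

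(d) Take $g$ as in~(b). As $\chi_0$ and $\chi_1$ lie in the same chamber, the groups $H^\circ(\chi_0\ge0)$ and $H^\circ(\chi_1\le0)$ contain opposite Borel subgroups. Hence the double coset of $\pi(g)$ is dense in~$\pi(\omega)$. By Theorem~\ref{Sing}, $\CX^\omega$ is reduced if and only if $h_\Fq(g)\ne0$. By \eqref{hStd} and the invariance of the weights under $\tau_g$, this says that a weight that is non-negative at some $\chi_i$ is non-negative at~$\chi_{i+1}$. Periodicity again gives the assertion.
\end{proof}

\subsection{Connected groups}

\begin{corollary}\label{Conn}
Assume that $G$ is connected.
\begin{itemize}
\item[(a)] The three conditions of Theorem~\ref{I4} are equivalent.
\item[(b)] $\CX$ is smooth if and only if, on each composition factor of $\Fq$ over $\BF_q$, the weights of $\chi$ are all $\ge0$ or all $<0$.
\item[(c)] If the conjugacy class of $\chi$ is defined over $\BF_q$, then $\CX$ is reduced and has an open point.
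\end{itemize}
\end{corollary}

\begin{proof}
Here we may take $\tau(\mu)=\mu^{(q)}$, and $O_\omega$ is the orbit of $\chi$ under the group $\Gamma$ generated by $W$ and~$\tau$. Let $V$ be a simple representation of $G'$ over~$\BF_q$. Then $V_K$ is a sum of Galois conjugates of one simple representation of~$H_K$. Let $\lambda$ be the highest weight of the latter. The set of weights of $V$ is $\Gamma$-stable, contains $\Gamma\lambda$, and lies in the convex hull of~$\Gamma\lambda$. Therefore the least and the greatest weight of $\chi$ on $V$ are values of $\lambda$ on $O_\omega$, and every value of a weight of $V$ on $O_\omega$ lies between them. The criteria in Theorem~\ref{Crit}(a),(c) thus take the asserted form.

If there are only finitely many isomorphism classes, then each stratum is a point by Theorem~\ref{Strata}. The continuous open surjection $|\CX|\to{}^IW$ is then a homeomorphism, and the converse is clear. In (c) we have $O_\omega^+=\{\chi\}$, so Theorem~\ref{Crit}(b),(d) apply.
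\end{proof}

\section{Applications}\label{Ex}

\subsection{Automorphisms of $F$-zips}

Let $G=\GL_n$ and $\chi(t)=\diag(t,1,\dots,1)$, and let $g$ be the permutation matrix of the cycle $(1\,2\,\cdots\,a)$. There are $n-1$ roots that are negative on~$\chi_1$. For $a-1$ of them the preceding non-zero sign is~$+$. For the other $n-a$ it is $-$, and it occurs at $\chi_{1-a}$. Theorem~\ref{Aut} gives
\[
\UAut(\UI_g)^\circ\cong\BA^{a-1}\times(\alpha_{q^{a-1}})^{n-a}\ \text{ as a scheme},\qquad
\Pi(G)\cong\BF_{q^a}^\times\times\GL_{n-a}(\BF_q).
\]

\subsection{Stabilizers of flags}

Let $G\subset\GL_n$ be the stabilizer of a flag in $\BF_q^n$ with graded pieces $V_1,\dots,V_s$. A $G$-zip functor sends this flag to an $F$-zip with a flag of sub-$F$-zips. Let $a_i$ and $b_i$ be the least and the greatest weight of $\chi$ on~$V_i$. The composition factors of $\Fn$ are the $\Hom(V_j,V_i)$ for $i<j$. By Corollary~\ref{Conn}, the number of isomorphism classes is finite if and only if
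\[
b_j\le a_i\quad\text{or}\quad b_i\le a_j\qquad\text{for all }i<j.
\]
If only the weights $0$ and $1$ occur, as for Dieudonn\'e modules, this says that at most one $V_i$ has both weights.

\subsection{Non-reduced groups}

Let $V$ be a representation of a connected reductive group $H$, and let $G:=V[\phi]\rtimes H$, where $V[\phi]$ is the Frobenius kernel of the vector group~$V$. Then $G'=H$ and $\Fq=V$. Take $H=\GL_2$ with its standard representation. For $\chi(t)=\diag(t,1)$ the stack $\CX$ is smooth. For $\chi(t)=\diag(1,t^{-1})$ it is reduced but not normal. If instead $H=\Res_{\BF_{q^2}/\BF_q}\Gm$ acts on $V=\BF_{q^2}$ and $\chi(t)=(1,t^{-1})$, then $\CX$ is not reduced. Thus the smoothness assertion of \cite[Theorem 1.5]{PWZ2} does not extend to all algebraic groups.

\subsection{Orbits of unipotent groups}

\begin{theorem}\label{Univ}
Let a smooth unipotent algebraic group $U$ over $K$ act on an affine variety~$Y$. Then there exist a smooth connected solvable group $G$ over $\BF_q$, a cocharacter $\chi$, and a morphism $f\colon Y\to G_K$, such that for $y,y'\in Y(K)$ we have $\UI_{f(y)}\cong\UI_{f(y')}$ if and only if $y'\in U(K)y$.
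\end{theorem}

\begin{proof}
Embed $Y$ equivariantly in a faithful representation $K^n$ of $U$ with $n\ge2$. We may assume that $U$ lies in the group $U_n$ of upper unitriangular matrices. By Chevalley's theorem, $U$ is the stabilizer of a line $Kv_0$ in a representation $V_{0,K}$ of $\GL_n$. We can take $V_0$ to be defined over $\BF_q$, since the usual proof works with an exterior power of any sufficiently large subrepresentation of the regular representation. As $U$ has no non-trivial characters, it is also the stabilizer of~$v_0$. Put $V:=\BF_q^n\oplus V_0$ and $v(y):=(y,v_0)$. Then $v(y)$ and $v(y')$ lie in the same $U_n(K)$-orbit if and only if $y'\in U(K)y$.

Put $\rho(t):=\diag(t^n,\dots,t)$. Let $\Gm$ act on $U_n$ by conjugation with $\rho(t)$, and on $V$ by $t^{-b}\rho(t)$, where $b$ is so large that all weights on $V$ are negative. The weights on $\Lie U_n$ are positive. Put
\[
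G_1:=(V\rtimes U_n)\rtimes\Gm,\qquad G:=\Res_{\BF_{q^2}/\BF_q}(G_{1,\BF_{q^2}}).
\]
Then $G_K=G_{1,K}\times G_{1,K}$, and Frobenius interchanges the two factors. For $\chi(t):=(t,t^{-1})$ we have $\chi^{(q)}=-\chi$. Hence $L=\Gm\times\Gm$ and $U_+=U_-^{(q)}=U_n\times V$. Fix $u_0\in U_n(K)$ with non-zero entry in position $(1,2)$, and put $f(y):=(v(y),u_0)$.

By Theorem~\ref{Equiv}, $\UI_{f(y)}\cong\UI_{f(y')}$ if and only if
\[
f(y')=\ell\,u\,f(y)\,u'^{-1}\phi(\ell)^{-1}
\]
for some $\ell\in L(K)$ and $u,u'\in U_+(K)$. Projecting to $\Gm\times\Gm$ gives $\ell=\phi(\ell)$, so $\ell=(t^q,t)$ for some~$t$. The second component modulo $V$ gives $u_0=\rho(t)u_0\rho(t)^{-1}$, whence $t=1$. The first component then reads $v(y')=u_1v(y)u_1'^{-1}$ in $V\rtimes U_n$, with $u_1,u_1'\in U_n(K)$. This forces $u_1=u_1'$, so $v(y')$ lies in the $U_n(K)$-orbit of~$v(y)$. Conversely, if $u_1\in U_n(K)$ sends $v(y)$ to $v(y')$, then $\ell=1$ and $u=u'=(u_1,0)$ solve the equation.
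\end{proof}

\end{document}
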